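\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\N{\mathcal{N}}
\def\LL{\mathcal{L}}

\begin{document}

\title{\bf Root-$n$ convergence of the independence process in quantile location-scale models of every H\"older smoothness, modulo a minimal finite-dimensional space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonparametric quantile location-scale model with $d$ covariates, where location and scale have H\"older smoothness $\beta$. For every $\beta>0$ we determine which part of the independence process of covariates and errors can be recovered from the data. Let $r=\max\{1,\lfloor d/(2\beta)\rfloor\}$, let $F$ be the unknown error distribution function, and let $V_r$ be spanned by the functions $y^bF^{(l)}(y)$ with $1\le l\le r$ and $0\le b\le l$. We construct a residual process that is asymptotically equivalent to the independence process of the true errors with $V_r$ projected out. It converges weakly under the usual root-$n$ scaling. The covariate distribution is arbitrary and the errors need no moments. Conversely, for uniform covariates and regular error laws no smaller space will do, whatever statistic is used. For $\beta>d/4$ we obtain the expansion that Birke, Neumeyer and Volgushev proved for one covariate and three derivatives. A multiplier bootstrap yields a consistent test of the model at every smoothness.
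\end{abstract}

\section{Introduction}

Since the work of Koenker and Bassett (1978), conditional quantiles have been a standard way to describe how covariates affect a response that may be skewed or heavy-tailed. The description is particularly simple in the location-scale model $Y=q(X)+s(X)\eps$ with $\eps$ independent of $X$. All quantile curves are then determined by $q$, $s$ and the error distribution function $F$. A natural check of this model compares the joint empirical distribution of covariates and residuals with the product of its marginals. If the errors were observed, the resulting independence process would equal, up to $o_P(1)$,
\begin{equation}\label{W}
W_n(t,y)=\frac1{\sqrt n}\sum_{i=1}^n\big(I\{\eps_i\le y\}-F(y)\big)\big(I\{X_i\le t\}-F_X(t)\big).
\end{equation}

Birke, Neumeyer and Volgushev (2017, Theorem 3.1) showed that with estimated quantile and scale functions the process has the expansion
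\begin{equation}\label{BNV}
W_n(t,y)-\phi(y)W_n(t,0)-\psi(y)\big(W_n(t,1)-W_n(t,-1)\big)+o_P(1),
\end{equation}
where $f=F'$ and
\[
\phi(y)=\frac{f(y)}{f(0)}\Big(1-y\,\frac{f(1)-f(-1)}{f(1)+f(-1)}\Big),\qquad \psi(y)=\frac{yf(y)}{f(1)+f(-1)}.
\]
They assume a single covariate with a positive Lipschitz density, at least three derivatives of the conditional distribution function, and a tail condition. Their theorem says that $W_n(t,\cdot)$ can be recovered modulo the span of $f(y)$ and $yf(y)$.

The aim of this paper is to find the exact form of this statement for every dimension $d$ and every smoothness $\beta>0$ of $q$ and $s$. Define
\begin{equation}\label{V}
V_r=\operatorname{span}\{y\mapsto y^bF^{(l)}(y):\ 1\le l\le r,\ 0\le b\le l\}.
\end{equation}
We prove that $W_n$ can be recovered modulo $V_r$ when $\beta>d/(2r+2)$, although $V_r$ is unknown. We also prove that all of $V_r$ is lost when $\beta\le d/(2r)$. Thus (\ref{BNV}) is attainable exactly for $\beta>d/4$, but root-$n$ weak convergence does not end there. At each of the thresholds $d/4,d/6,d/8,\dots$ only finitely many further directions are lost.

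Residual independence processes for smooth location and scale functionals were studied by Einmahl and Van Keilegom (2008) and, with several covariates, by Neumeyer, Noh and Van Keilegom (2016). Expansions of residual processes with several covariates usually need considerable smoothness [see Neumeyer and Van Keilegom (2010), or Chown (2016), who assumes $\beta>3d/2$]. The value $d/4$ is familiar as the limit of root-$n$ estimation of an error variance [see Wang et al.\ (2008), Robins et al.\ (2008) and Aronow and Lopatto (2026)]. We know of no published root-$n$ limit theorem for the independence process below this value.

Several of our tools have a history. Khmaladze and Koul (2009) remove the first-order effect of estimation from a residual process by a linear transformation. Orthogonality to nuisance directions of higher order appears in Waterman and Lindsay (1996) and Mackey, Syrgkanis and Zadik (2018). Bias correction by products of independent, undersmoothed estimators follows Robins et al.\ (2008) and Newey and Robins (2018); see also McClean et al.\ (2024). Our lower bound uses priors with matching moments, as in Wang et al.\ (2008), superposed over scales in the manner of Ritov and Bickel (1990). The additional difficulty here is that the drift to be removed can grow like a power of $n$, while its direction depends on the unknown $F$. We overcome it by showing that the bias of the estimated directions lies again in a smoothed version of $V_r$, up to negligible terms.

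Section 2 contains the model, the estimators and the assumptions. Section 3 gives the limit theorem and the test, and Section 4 shows that $V_r$ is minimal. Section 5 concludes. The proofs are in the appendix.

\section{Model, estimators and assumptions}

Fix $\tau\in(0,1)$ and let $(X_i,Y_i)$, $i=1,\dots,n$, be i.i.d.\ with
\begin{equation}\label{model}
Y_i=q(X_i)+s(X_i)\eps_i,\qquad \eps_i\text{ independent of }X_i.
\end{equation}
The errors satisfy $F(0)=\tau$ and $F(1)-F(-1)=1/2$. Hence $q$ is the conditional $\tau$-quantile and $s$ is the conditional median of $|Y_i-q(X_i)|$. Inequalities and minima of vectors are coordinatewise, and $F_X(t)=P(X_1\le t)$.

The procedure depends on an integer $r\ge1$. Put
\[
k=\lceil\sqrt{\log n}\,\rceil,\qquad m=r+2,\qquad p=\lfloor d/(2r+2)\rfloor,\qquad \rho=2^{-k}n^{-1/(2r+2)},
\]
\[
1/h_0=\lfloor n^{(r+1)/(d(r+2))}\rfloor,\qquad 1/h_1=\dots=1/h_m=\lfloor(2^{-k}n)^{1/d}\rfloor .
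\]

We first define local polynomial weights. Set aside fixed disjoint index sets $\J_0,\dots,\J_m$, each of size $\lfloor n/k\rfloor$, and let $i$ belong to none of them. Partition $[0,1]^d$ into cubes of side $h_j$. Let $Q_{ij}$ be the cube containing $X_i$, and let $N_{ij}$ be the number of all $n$ covariates that fall in it. Let $w_{ij}$ be the vector of least Euclidean norm, indexed by the $i'\in\J_j$ with $X_{i'}\in Q_{ij}$, such that
\[
\sum_{i'}w_{ij}(i')P(X_{i'})=P(X_i)\quad\text{for all polynomials $P$ of degree at most }p.
\]
We retain $i$ if for all $j=0,\dots,m$ this vector exists and
\begin{equation}\label{retain}
N_{ij}\ge nh_j^d/k,\qquad \sum_{i'}w_{ij}(i')^2\le k^2/N_{ij}.
\end{equation}
The set $\I$ of retained indices depends on the covariates only.

Next we estimate location and scale. Let $\Omega$ be a $C^\infty$ distribution function concentrated on $[-1,1]$. With $\bar y=\max\{-k,\min\{y,k\}\}$, define
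\[
\Phi_y(e)=\Omega(k(\bar y-e)),\qquad \zeta(e)=\big(\Phi_0(e)-\tau,\ \Phi_1(e)-\Phi_{-1}(e)-\tfrac12\big)^t .
\]
The function $\Phi_y$ is a smooth version of $I\{e\le y\}$. We write residuals as $\theta_1+\theta_2Y$, which corresponds to location $-\theta_1/\theta_2$ and scale $1/\theta_2$, and put
\[
\hat M_{ij}(\theta)=\sum_{i'}w_{ij}(i')\,\zeta(\theta_1+\theta_2Y_{i'}).
\]
The pilot estimator $\tilde\theta_i$ minimizes $|\hat M_{i0}(\theta)|$ over the grid $n^{-1}\mathbb Z^2\cap([-k,k]\times[1/k,k])$. Each of the other subsamples gives a one-step estimator
\begin{equation}\label{onestep}
\hat\theta_{ij}=\tilde\theta_i-\hat M_{i0}'(\tilde\theta_i)^{-1}\hat M_{ij}(\tilde\theta_i),\qquad j=1,\dots,m,
\end{equation}
where the prime denotes the Jacobian. Ties are broken by a fixed rule, and undefined quantities are set to zero. The residuals are $\tilde\eps_i=(1,Y_i)\tilde\theta_i$ and $\hat\eps_{ij}=(1,Y_i)\hat\theta_{ij}$.

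The residuals $\hat\eps_{ij}$ have a small bias, but their variance decreases slowly. We combine them so that this variance creates no bias. Let $\sigma_l(x_1,\dots,x_m)$ be the average of all products of $l$ distinct arguments, with $\sigma_0=1$. For a smooth function $\varphi$, our substitute for $\varphi(\eps_i)$ is
\begin{equation}\label{T}
T_i[\varphi]=\sum_{l=0}^m\frac{\varphi^{(l)}(\tilde\eps_i)}{l!}\,\sigma_l(\hat\eps_{i1}-\tilde\eps_i,\dots,\hat\eps_{im}-\tilde\eps_i).
\end{equation}

Let $\mathcal C^\beta$ be the H\"older--Zygmund space on $[0,1]^d$. It consists of restrictions of bounded continuous functions on $\R^d$ whose differences of a fixed order greater than $\beta$, with step $u$, are uniformly $O(|u|^\beta)$. These spaces decrease in $\beta$, and for non-integer $\beta$ they are the usual H\"older spaces [see Triebel (1983)]. We assume the following.

\begin{itemize}
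\item[\bf(A1)] The covariates take values in $[0,1]^d$. Their distribution is arbitrary.
\item[\bf(A2)] We have $q,s\in\mathcal C^\beta$ for some $\beta>d/(2r+2)$, and $\inf s>0$.
\item[\bf(A3)] The function $F$ is $r$ times continuously differentiable, and $y^lF^{(l)}(y)\to0$ as $|y|\to\infty$ for $l=1,\dots,r$. Moreover $f(0)>0$ and $f(1)+f(-1)>0$.
\end{itemize}

\begin{rem}\rm
The first part of (A3) only says that $V_r$ consists of continuous functions that vanish at infinity. For $d=r=1$, (A1)--(A3) follow from the assumptions of Birke et al.\ (2017). Indeed, their $q$ and $s$ are twice continuously differentiable. Their bounds on $yf(y)$ and $y^2f'(y)$ make the integrable functions $u\mapsto e^uf(\pm e^u)$ Lipschitz, so that $yf(y)\to0$. $\blacksquare$
\end{rem}

\section{The projected independence process and a test of the model}

Let $\hat F_X$ be the empirical distribution function of the $X_i$, $i\in\I$. The corrected independence process is
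\[
\hat W_n(t,y)=\frac1{\sqrt n}\sum_{i\in\I}T_i[\Phi_y]\big(I\{X_i\le t\}-\hat F_X(t)\big).
\]
To motivate the next step, note that errors $u$ and $v$ in standardized location and scale change $F(y)$ into $F(y+u+vy)$. The Taylor terms of orders $1,\dots,r$ belong to $V_r$. The next term is $o(n^{-1/2})$ if $u$ and $v$ are of order $n^{-\beta/d}$ and (A2) holds. We therefore remove an estimate of $V_r$.

Let $\N_r=\{(l,b):1\le l\le r,\ 0\le b\le l\}$. For $\nu=(l,b)$ write $|\nu|=l$ and $\LL_\nu\varphi(e)=e^b\varphi^{(l)}(e)$, and define
\[
\hat B_\nu(y)=\frac{\sqrt n\,\rho^{|\nu|}}{|\I|}\sum_{i\in\I}T_i[\LL_\nu\Phi_y],\qquad\nu\in\N_r .
\]
On bounded Borel functions we use the seminorm $\|z\|^2=\int z^2(y)e^{-y^2}dy$. If $r=1$ we also allow
\begin{equation}\label{norm1}
\|z\|^2=z(0)^2+(z(1)-z(-1))^2 .
\end{equation}
In both cases $\|\cdot\|$ is a Euclidean norm on $V_r$. Let $\Pi z$ be $z$ minus its orthogonal projection onto $V_r$. The empirical counterpart is
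\[
\hat\Pi z=z-\sum_{\nu\in\N_r}\hat c_\nu\hat B_\nu,\qquad\text{where $\hat c$ minimizes }\Big\|z-\sum_\nu c_\nu\hat B_\nu\Big\|\text{ over }|c|\le1 .
\]
If there are several minimizers we take the one of least norm. With $\Pi$ and $\hat\Pi$ acting on the variable $y$, we define
\[
S_n=\hat\Pi\hat W_n .
\]

\begin{theo}\label{main}
Under model (\ref{model}) and (A1)--(A3), uniformly in $t\in[0,1]^d$ and $y\in\R$,
\[
S_n(t,y)=\Pi W_n(t,y)+o_P(1)=\frac1{\sqrt n}\sum_{i=1}^ng_r(\eps_i,y)\big(I\{X_i\le t\}-F_X(t)\big)+o_P(1),
\]
where $g_r(e,\cdot)=\Pi(I\{e\le\cdot\}-F)$. The process $S_n$ converges weakly in $\ell^\infty([0,1]^d\times\R)$ to a centered Gaussian process $S$ with
\[
\operatorname{Cov}(S(t,y),S(t',y'))=\big(F_X(t\wedge t')-F_X(t)F_X(t')\big)\,E[g_r(\eps_1,y)g_r(\eps_1,y')].
\]
\end{theo}

The proof is in Appendix A. For $r=1$ and the seminorm (\ref{norm1}), the functions $\phi,\psi$ are the basis of $V_1$ dual to $z\mapsto z(0)$ and $z\mapsto z(1)-z(-1)$. This gives the following special case.

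\begin{cor}\label{cor1}
Let $q,s\in\mathcal C^\beta$ with $\beta>d/4$ and $\inf s>0$. Let $f$ be continuous with $yf(y)\to0$ at infinity, $f(0)>0$ and $f(1)+f(-1)>0$. Then for every covariate distribution on $[0,1]^d$, the process $S_n$ with $r=1$ and (\ref{norm1}) has the expansion (\ref{BNV}).
\end{cor}

\begin{rem}\rm
The dimension of $V_r$ is at most $r(r+3)/2$, and it can be smaller. For normal errors $V_r=\{Pf:\deg P\le 2r-1\}$ has dimension $2r$. The constraint $|c|\le1$ makes it unnecessary to know or to estimate this dimension. $\blacksquare$
\end{rem}

To obtain critical values, let $\xi_1,\dots,\xi_n$ be independent fair signs, independent of the data. Put $\tilde F(y)=|\I|^{-1}\sum_{i\in\I}\Phi_y(\tilde\eps_i)$ and
\[
\hat W_n^*(t,y)=\frac1{\sqrt n}\sum_{i\in\I}\xi_i\big(\Phi_y(\tilde\eps_i)-\tilde F(y)\big)\big(I\{X_i\le t\}-\hat F_X(t)\big),\qquad S_n^*=\hat\Pi\hat W_n^* .
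\]
We reject the model if $\sup|S_n|$ exceeds the conditional $(1-\alpha)$-quantile of $\sup|S_n^*|$.

\begin{theo}\label{boot}
Under the assumptions of Theorem \ref{main}, $S_n^*$ converges weakly to $S$ conditionally on the data, in probability. If $X_1$ is not almost surely constant, the rejection probability tends to $\alpha$.
\end{theo}

The projection removes the effect of a local alternative only if its direction lies in $V_r$. Because of the constraint, it does not affect consistency.

\begin{prop}\label{power}
(a) Let $q,s,F$ and the covariates satisfy (A1)--(A3), but let $\eps_i$ have the conditional density $f(y)(1+n^{-1/2}a(x,y))$ given $X_i=x$. Here $a$ is bounded and $\int a(x,y)f(y)dy=0$. Then $S_n$ converges weakly to $S+\Pi\Psi$, where
\[
\Psi(t,y)=\int\big(I\{x\le t\}-F_X(t)\big)\int_{-\infty}^ya(x,e)f(e)\,de\,F_X(dx).
\]
(b) Let (A1) hold. Suppose that the conditional density of $Y_1$ given $X_1=x$ is positive, bounded and jointly continuous, and that it is H\"older continuous in $x$, with some exponent, as an element of $L^1(\R)$. Define $q$ and $s$ as the conditional quantiles described after (\ref{model}). If $(Y_1-q(X_1))/s(X_1)$ and $X_1$ are dependent, the rejection probability tends to one.
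\end{prop}

Both results are proved in Appendix B.

\section{Minimality of the projection}

We now show that no statistic recovers more of $W_n$. Let $f_\theta$ be the density of $\theta_1+(1+\theta_2)\eps_1$. The following condition holds for normal, logistic and Student errors, by dominated convergence.

\begin{itemize}
\item[\bf(L)] The density $f$ is positive, and $H(\theta,\theta')=\int f_\theta f_{\theta'}/f$ is finite and $2r$ times continuously differentiable near $\theta=\theta'=0$.
\end{itemize}

\begin{theo}\label{lower}
Let $\beta>0$ and $r=\max\{1,\lfloor d/(2\beta)\rfloor\}$. Let $X_1$ be uniform on $[0,1]^d$, and fix $F$ satisfying (A3) and (L). For $t\in(0,1)^d$ and a finite signed measure $\lambda$ on $\R$, the following are equivalent.
\begin{itemize}
\item[(i)] There are statistics $U_n$, which may use knowledge of $F$, such that
\[
U_n=\int W_n(t,y)\,\lambda(dy)+o_P(1)
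\]
for each fixed pair $q,s\in\mathcal C^\beta$ with $\inf s>0$.
\item[(ii)] We have $\int z\,d\lambda=0$ for all $z\in V_r$.
\end{itemize}
\end{theo}

The proof is in Appendix A. Note that (i) asks for no uniformity in $q$ and $s$, and that the thresholds $\beta=d/(2r)$ themselves are covered.

\begin{rem}\rm
The condition $\beta>d/4$ in Corollary \ref{cor1} is sharp. Take uniform covariates and $F$ satisfying (A3) and (L) with $r=2$. If some process had the expansion (\ref{BNV}) for all $q,s\in\mathcal C^{d/4}$, Theorem \ref{lower} would give $V_2\subset V_1$. Then $y^2f'(y)=(c_0+c_1y)f(y)$ for some constants. Letting $y\to0$ shows $c_0=c_1=0$, which is impossible for a density. $\blacksquare$
\end{rem}

\section{Conclusion}

In the quantile location-scale model, rough location and scale functions hide a finite-dimensional part of the independence process. We have identified this part for every $\beta$ and $d$ and recovered the rest at the root-$n$ scale. The results concern the corrected process $S_n$; we do not claim that the plug-in process of Birke et al.\ (2017) converges under our assumptions. The user has to choose $r$, which amounts to a lower bound on $\beta$. The tuning sequences were chosen to simplify the proofs and are not proposed for moderate sample sizes.

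\appendix
\section{Proofs of the main results}

This appendix proves Theorems \ref{main} and \ref{lower}. The first proof uses lemmas from Appendix C, which is independent of Appendices A and B apart from the following notation.

Constants $c,C>0$ do not depend on $n$, and inequalities are asserted for large $n$. We use without comment that $\log n\le k^2$, $k^C2^{-ck}\to0$ and $2^{Ck}n^{-c}\to0$. For $\nu=(l,b)\in\N_r$ let
\[
z_\nu(y)=(-1)^l\big(y^bf(y)\big)^{(l-1)}=\partial_{\theta_1}^{l-b}\partial_{\theta_2}^b\,F\Big(\frac{y-\theta_1}{1+\theta_2}\Big)\Big|_{\theta=0}.
\]
By Leibniz' rule $z_\nu$ equals $(-1)^ly^bF^{(l)}$ plus an element of $V_{l-1}$, where $V_0=\{0\}$. Hence the $z_\nu$ span $V_r$.

Lemma \ref{root} provides numbers $(u_n,v_n)\to(0,1)$ such that $\eps_i'=u_n+v_n\eps_i$ satisfies $E\zeta(\eps_i')=0$. Define
\[
A_nz(y)=\int z\Big(\frac{\bar y-u_n-w/k}{v_n}\Big)\,d\Omega(w),\qquad D_\nu(y)=E[\LL_\nu\Phi_y(\eps_1')],\qquad B_\nu=\sqrt n\rho^{|\nu|}D_\nu .
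\]
Then $\Phi_y(\eps_i')=A_n(I\{\eps_i\le\cdot\})(y)$. If $z$ is continuous with finite limits at $\pm\infty$, then
\begin{equation}\label{An}
\sup_{y\in\R,\ |w|\le1}\Big|z\Big(\frac{\bar y-u_n-w/k}{v_n}\Big)-z(y)\Big|\to0 .
\end{equation}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $W_n^{\I}$ be defined as in (\ref{W}), with the sum restricted to $\I$ and with $\hat F_X$ in place of $F_X$. Apply Lemma \ref{exp} at $t$ and at $\mathbf 1=(1,\dots,1)$. Since $\sum_{i\in\I}(I\{X_i\le t\}-\hat F_X(t))=0$, we obtain uniformly
\begin{equation}\label{dec}
\hat W_n(t,y)=A_nW_n^{\I}(t,y)+\sum_{\nu\in\N_r}c_\nu(t)B_\nu(y)+o_P(1),\qquad\sup_t|c_\nu(t)|=o_P(1).
\end{equation}

Lower orthants in $\R^{d+1}$ form a VC class. Conditionally on the covariates, symmetrization and Dudley's entropy bound therefore give
\[
E\sup_{t,y}\Big|\sum_{i\in\mathcal A}\big(I\{\eps_i\le y\}-F(y)\big)I\{X_i\le t\}\Big|\le C|\mathcal A|^{1/2}
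\]
for every index set $\mathcal A$ determined by the covariates [see van der Vaart and Wellner (1996), Sections 2.2, 2.3 and 2.6]. By Lemma \ref{weights}, $n-|\I|=o_P(n)$, and hence $\sup|\hat F_X-F_X|=o_P(1)$. Applying the bound to $\I$ and to its complement shows that $\sup|W_n^{\I}-W_n|=o_P(1)$.

The process $W_n$ is an empirical process indexed by a bounded Donsker class. It converges weakly, and it is asymptotically equicontinuous in $y$ for the semimetric $|F(y)-F(y')|$, uniformly in $t$. By (\ref{An}) with $z=F$, it follows that $\sup|A_nW_n^{\I}-W_n|=o_P(1)$. Now (\ref{dec}) and Lemma \ref{proj} give $S_n=\Pi W_n+o_P(1)$. The operator $\Pi$ is linear and bounded for the supremum norm, so weak convergence and the covariance formula follow. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{lower}.}
We have $\beta>d/(2r+2)$. If (ii) holds, Theorem \ref{main} gives (i) with $U_n=\int S_n(t,y)\lambda(dy)$.

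Now suppose that (i) holds and that $\gamma=\int z_\nu\,d\lambda\ne0$ for some $\nu=(l,b)\in\N_r$. Put
\[
g(e)=\int(I\{e\le y\}-F(y))\lambda(dy),\qquad G(\theta)=Eg(\theta_1+(1+\theta_2)\eps_1).
\]
The function $g$ is bounded and has at most countably many discontinuities. By (A3), $G$ is $C^r$ near zero, with $G(0)=0$ and $\partial_1^{l-b}\partial_2^bG(0)=\gamma$. The integral in (i) equals
\[
L_n=n^{-1/2}\sum_{i=1}^ng(\eps_i)\big(I\{X_i\le t\}-F_X(t)\big).
\]
We first treat $l\ge2$, in which case $\beta\le d/(2l)$.

\emph{The prior.} Let $\Lambda$ be the signed measure on $\Xi=\{0,\dots,l\}^2$ that takes the forward difference of order $(l-b,b)$ at the origin. It has total mass zero, and
\begin{equation}\label{diff}
\int G(a\vartheta)\,\Lambda(d\vartheta)=a^l(\gamma+o(1))\qquad(a\downarrow0).
\end{equation}
Let $\pi_0$ be uniform on $\Xi$ and let $\pi_1=\pi_0+\kappa\Lambda$, which is a probability measure for small $\kappa>0$. Fix a nonzero smooth function $\chi$ with values in $[0,1]$ and support in $(0,1)^d$. Let $\chi_Q$ be its rescaling to a cube $Q$.

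Independently for each level $J\ge1$, draw a fair coin $\omega_J\in\{0,1\}$. Given the coin, draw independent $\vartheta_Q\sim\pi_{\omega_J}$ for the dyadic cubes $Q\subset[0,t]$ of side $2^{-J}$. With $n_J=2^{dJ}$, set
\[
(q,s)=(0,1)+\sum_{J\ge1}n_J^{-1/(2l)}\sum_{Q\text{ of level }J}\vartheta_Q\chi_Q .
\]
Then $1\le s\le C$. For an integer $K>d/(2l)$, the $K$-th differences of level $J$ with step $u$ are bounded by $C2^{-Jd/(2l)}\min\{1,(2^J|u|)^K\}$. Summing over $J$ shows that $q,s\in\mathcal C^{d/(2l)}\subset\mathcal C^\beta$. By (i) and dominated convergence, $U_n-L_n=o_P(1)$ under the joint law of $(q,s)$ and the data.

Take $n=n_J$ with $J$ large and condition on all other levels. Let $(q_0,s_0)$ be the pair without level $J$, and put $Y_i^0=(Y_i-q_0(X_i))/s_0(X_i)$. Given $X_i=x\in Q$ and $\vartheta_Q$, this variable has density $f_{a(x)\vartheta_Q}$, where $a(x)=n^{-1/(2l)}\chi_Q(x)/s_0(x)$. Outside these cubes $Y_i^0=\eps_i$. The estimates below are uniform in $(q_0,s_0)$.

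\emph{The coin cannot be identified.} Condition on the covariates and consider a cube containing $N$ of them. Let $p_\vartheta$ be the joint density of its variables $Y_i^0$ when $\vartheta_Q=\vartheta$. Since $\int p_\vartheta\,\pi_0(d\vartheta)\ge p_0/|\Xi|$, the chi-square divergence of the $\pi_1$-mixture from the $\pi_0$-mixture is at most
\[
\kappa^2|\Xi|\iint\prod_{i:X_i\in Q}H\big(a(X_i)\vartheta,a(X_i)\vartheta'\big)\,\Lambda(d\vartheta)\Lambda(d\vartheta')\le\kappa^2C^{N+1}/n .
\]
For the last bound, note that the double integral is an average of derivatives of order $2l$ of the product. Each is a sum of at most $N^{2l}$ terms bounded by $C^N\sup a^{2l}$, by (L).

There are at most $n$ cubes, they are conditionally independent, and $EC^N\le(1+C/n)^n\le e^C$. Hence the squared Hellinger distance between the laws of the data given $\omega_J=0$ and given $\omega_J=1$ is at most $C\kappa^2$. Choose $\kappa$ so small that their total variation distance is at most $1/2$. Then no rule based on the data and the other levels finds $\omega_J$ with probability greater than $3/4$.

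\emph{The statistic $U_n$ identifies the coin.} Define $L_n^0$ as $L_n$ with $Y_i^0$ in place of $\eps_i$. Given $(q,s)$, the variance of $L_n^0-L_n$ tends to zero uniformly, because $g$ is bounded and almost everywhere continuous. Its mean is
\[
(1-F_X(t))\sqrt n\sum_Q\int_QG(a(x)\vartheta_Q)\,dx .
\]
Given $\omega_J$, this is a sum of at most $n$ independent terms of size $o(n^{-1/2})$, so its variance tends to zero too. Thus $L_n^0-L_n=m_{\omega_J}+o_P(1)$ for numbers $m_0,m_1$ that depend only on $n$ and the other levels. By (\ref{diff}),
\[
m_1-m_0=\kappa(1-F_X(t))(\gamma+o(1))\sum_Q\int_Q(\chi_Q/s_0)^l\,dx ,
\]
which is bounded away from zero. Therefore $L_n^0-U_n$ identifies $\omega_J$ with probability tending to one, a contradiction.

Finally let $l=1$. Take a fixed nonzero smooth $\chi\ge0$ supported in $[0,t]$, and use
\[
(q,s)=(0,1)+\kappa\,(1-b,b)\,\chi\sum_{J\ge1}\omega_Jn_J^{-1/2}.
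\]
These functions lie in every $\mathcal C^\beta$. The function $H(\theta,\theta)-1$ is nonnegative, is $C^2$ and vanishes at zero, so it is $O(|\theta|^2)$. Given the other levels, the squared Hellinger distance at $n=n_J$ is therefore again at most $C\kappa^2$. As before $L_n^0-L_n=m_{\omega_J}+o_P(1)$, now with $m_0=0$ and $m_1=\kappa\gamma(1-F_X(t))\int\chi/s_0$. This gives the same contradiction. \hfill$\Box$

\section{Bootstrap validity and power}

\noindent{\bf Proof of Theorem \ref{boot}.}
On the event of Lemma \ref{est} we have $|\varphi(\tilde\eps_i)-\varphi(\eps_i')|\le k^C\Delta$ for all $i\in\I$ and all $\varphi$ in a tame family (both terms are defined in Appendix C). By Lemma \ref{RM}, applied conditionally on the data, and by (\ref{sob}), we may replace $\Phi_y(\tilde\eps_i)$ in $\hat W_n^*$ by $\Phi_y(\eps_i')$ with uniform error $o_P(1)$. We may also replace $\tilde F$ by $A_nF$, because
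\[
\sup|\tilde F-A_nF|=o_P(1),\qquad \sup_t\Big|n^{-1/2}\sum_{i\in\I}\xi_iI\{X_i\le t\}\Big|=O_P(1).
\]
The result is $A_nW_n^{\I}$ with the factors $\xi_i$ inserted. The argument following (\ref{dec}) applies unchanged to these signed sums. It gives $\hat W_n^*=W_n^*+o_P(1)$, where $W_n^*$ is (\ref{W}) with the factors $\xi_i$ inserted. Lemma \ref{proj} yields $S_n^*=\Pi W_n^*+o_P(1)$.

For a Donsker class, the multiplier process converges conditionally in probability to the limit of the empirical process [van der Vaart and Wellner (1996), Theorem 2.9.6]. This proves the first claim. If $X_1$ is not constant, $S$ is a nonzero tight centered Gaussian process. Then $\sup|S|$ has a continuous distribution, and the second claim follows. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Proposition \ref{power}.}
(a) The alternatives are contiguous to the null model, so $S_n=\Pi W_n+o_P(1)$ remains true. By Le Cam's third lemma the limit of $W_n$ is shifted by $\Psi$.

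(b) The functions $q$ and $s$ are continuous. Lemma \ref{root} holds for the conditional error laws uniformly in $x$, with roots that depend on $x$; in its proof one lets $x$ converge along the subsequence as well. Inequality (\ref{bias}) holds with some positive exponent, because the weights sum to one and have absolute sum at most $k$. The proof of Lemma \ref{est} thus gives its conclusion with $n^{-c}$ in place of $\Delta$ and $\delta$.

On the corresponding event, (\ref{T}) shows for tame $\varphi$ that
\[
|T_i[\varphi]|\le k^C,\qquad E_0|T_i[\varphi]-\varphi(\eps_i')|\le k^C2^{-k/2}.
\]
The first bound gives $\sup|\hat B_\nu|\le k^C\sqrt n\rho=o(\sqrt n)$. The second bound and the law of large numbers then give
\[
n^{-1/2}S_n(t,y)\to P(X_1\le t,\eps_1\le y)-F_X(t)P(\eps_1\le y)
\]
in probability. The limit is nonzero for some $(t,y)$. On the other hand $\sup|\hat W_n^*|=O_P(k^C)$ by Lemma \ref{RM} and (\ref{sob}). Hence the critical value is $o_P(\sqrt n)$. \hfill$\Box$

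\section{Technical results}

Throughout we assume (\ref{model}) and (A1)--(A3). After decreasing $\beta$ we may suppose that $p\le d/(2r+2)<\beta<p+1$. Put $\Delta=n^{-1/(2r+4)}$. Then
\[
h_0^\beta\le C\Delta,\qquad nh_0^d\ge\Delta^{-2},\qquad nh_1^d\ge2^k,\qquad n\Delta^{2m+2}\le n^{-c}.
\]
Since $h_1^\beta=n^{-\beta/d+o(1)}$, we can fix $c_0>0$ such that $\delta=n^{-1/(2r+2)-c_0}$ satisfies $k^C(\Delta^2+h_1^\beta)\le\delta\le\Delta$ for every $C$ and large $n$.

Call a family of $C^\infty$ functions $\varphi$, which may depend on $n$, \emph{tame} if two conditions hold uniformly over the family. First, $\varphi$ and each derivative of fixed order are bounded by a power of $k$. Second, $\varphi'$ vanishes outside $[-k^C,k^C]$. The functions $\Phi_y$ and $\LL_\nu\Phi_y$, and their derivatives with respect to $y\in(-k,k)$, are tame. For uniformity in $y$ we use
\begin{equation}\label{sob}
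\sup_{y\in\R}|Z(\bar y)|\le|Z(0)|+\int_{-k}^k|Z'(y)|\,dy,\qquad Z\in C^1[-k,k].
\end{equation}
For uniformity in $t$ we use the classical Rademacher--Menshov argument.

\begin{lemma}\label{RM}
Let $x_i\in\R^d$ be at most $n$ fixed points. Let $\eta_i$ be random variables such that $E(\sum_{i\in\mathcal A}\eta_i)^2\le v|\mathcal A|$ for all index sets $\mathcal A$. Then
\[
E\sup_t\Big(n^{-1/2}\sum_i\eta_iI\{x_i\le t\}\Big)^2\le(1+\log_2n)^{2d}\,v .
\]
\end{lemma}

\noindent{\bf Proof.}
Rank the points in each coordinate, breaking ties by index. An initial segment of ranks is a disjoint union of dyadic intervals of distinct lengths. Each choice of $d$ lengths gives a family of disjoint rank rectangles, and there are $L\le(1+\log_2n)^d$ such families. Every set $\{i:x_i\le t\}$ is a disjoint union of at most one rectangle from each family. By the Cauchy--Schwarz inequality, the squared sum over this set is at most $L$ times the sum of the squared sums over all rectangles. This bound does not depend on $t$, and its expectation is at most $L^2vn$. \hfill$\Box$

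\begin{lemma}\label{weights}
We have $E(n-|\I|)=o(n)$. For $i\in\I$, $0\le j\le m$ and tame $\varphi$, we have $\sum_{i'}|w_{ij}(i')|\le k$ and
\begin{equation}\label{bias}
\Big|\sum_{i'}w_{ij}(i')E[\varphi(Y_{i'})\mid X_{i'}]-E[\varphi(Y_i)\mid X_i]\Big|\le k^Ch_j^\beta .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Fix $j$ and an index $i$ outside the subsamples. At most $n/k$ covariates lie in cubes with fewer than $nh_j^d/k$ points. By exchangeability, the first condition in (\ref{retain}) fails with probability at most $1/k$.

Let $\mathsf H$ be the hat matrix for cubewise polynomial regression of degree $p$ on the covariates indexed by $\J_j\cup\{i\}$. Its trace on each cube is at most $D=\binom{d+p}{p}$. Exchangeability gives
\[
E[\mathsf H_{ii}N_{ij}]\le Dn/(|\J_j|+1)\le Dk .
\]
Thus $\mathsf H_{ii}\le k^2/(2N_{ij})\le1/2$ with probability $1-O(1/k)$. In that case the weights $\mathsf H_{ii'}/(1-\mathsf H_{ii})$, $i'\ne i$, reproduce polynomials at $X_i$. Their squared norm is $\mathsf H_{ii}/(1-\mathsf H_{ii})\le k^2/N_{ij}$. This proves the first claim.

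The bound on the absolute sum follows from (\ref{retain}) and the Cauchy--Schwarz inequality. On compact subsets of $\R\times(0,\infty)$, the derivatives of $(u,v)\mapsto E\varphi(u+v\eps_1)$ up to order $p+1$ are bounded by $k^C$, because the differentiated integrands vanish unless $|\eps_1|\le k^C$. Hence $x\mapsto E\varphi(q(x)+s(x)\eps_1)$ has $\beta$-H\"older norm at most $k^C$. Subtracting its Taylor polynomial of degree $p$ at $X_i$ gives (\ref{bias}). \hfill$\Box$

\begin{lemma}\label{root}
Let $\mu_n(u,v)=E\zeta(u+v\eps_1)$ for $v>0$. There are roots $(u_n,v_n)\to(0,1)$ of $\mu_n$ such that $\mu_n'(u_n,v_n)^{-1}$ is bounded and
\[
|\mu_n(u,v)|\ge c\min\{1,|(u,v)-(u_n,v_n)|\}.
\]
\end{lemma}

\noindent{\bf Proof.}
We have $\mu_n(u,v)=\int\mu(u+w/k,v)\,d\Omega(w)$, where
\[
\mu(u,v)=\Big(F\Big(-\frac uv\Big)-\tau,\ F\Big(\frac{1-u}v\Big)-F\Big(\frac{-1-u}v\Big)-\frac12\Big)^t .
\]
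So $\mu_n\to\mu$ locally in $C^1$. The only root of $\mu$ is $(0,1)$, and the Jacobian determinant there is $f(0)(f(1)+f(-1))>0$. The inverse function theorem gives the claims on a fixed neighborhood of $(0,1)$.

It remains to show that if $\mu_n(u,v)\to0$ along a sequence of $n$ and of points $(u,v)$, then $(u,v)\to(0,1)$. Since $f$ is bounded, the second coordinate forces $v$, and then $u$, to be bounded. Let $(u^*,v^*)$ be a limit point. If $v^*=0$, the first coordinate forces $u^*=0$, and the second coordinate then tends to $1/2$. Hence $v^*>0$, and $\mu(u^*,v^*)=0$. \hfill$\Box$

\bigskip
Let $\mathcal F_0$ be generated by all covariates and by the responses indexed by $\J_0$. Write $E_0$ for conditional expectation given $\mathcal F_0$.

\begin{lemma}\label{est}
On an event in $\mathcal F_0$ with probability tending to one, the following holds for all $i\in\I$ and $1\le j\le m$:
\[
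|\tilde\eps_i-\eps_i'|\le k^C\Delta(1+|\eps_i'|),\qquad\hat\eps_{ij}-\eps_i'=(1,\eps_i')\,\eta_{ij}.
\]
Given $\mathcal F_0$, the vector $\eta_{ij}\in\R^2$ depends only on the $Y_{i'}$ with $i'\in\J_j$ and $X_{i'}\in Q_{i1}$, and
\[
|\eta_{ij}|\le Ck,\qquad|E_0\eta_{ij}|\le\delta,\qquad E_0|\eta_{ij}-E_0\eta_{ij}|^2\le Ck^2/N_{i1}\le k^C2^{-k}.
\]
\end{lemma}

\noindent{\bf Proof.}
Put $M_i(\theta)=\mu_n(\theta_1+\theta_2q(X_i),\theta_2s(X_i))$. It vanishes at
\[
\theta_i^\circ=\big(u_n-v_nq(X_i)/s(X_i),\ v_n/s(X_i)\big)^t ,
\]
which lies in a fixed compact subset of $\R\times(0,\infty)$ and satisfies $(1,Y_i)\theta_i^\circ=\eps_i'$.

For $\theta$ in the grid, the coordinates of $y\mapsto\zeta(\theta_1+\theta_2y)$ and of its derivative in $\theta$ are tame. Also $\sum_{i'}w_{i0}(i')^2\le k^3\Delta^2$. We combine (\ref{bias}), Hoeffding's inequality and a union bound over at most $Cn^3k^2$ pairs $(i,\theta)$. With probability tending to one,
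\[
|\hat M_{i0}(\theta)-M_i(\theta)|+|\hat M_{i0}'(\theta)-M_i'(\theta)|\le k^C\Delta
\]
for all these pairs. Comparing $\tilde\theta_i$ with the grid point nearest to $\theta_i^\circ$ gives $|M_i(\tilde\theta_i)|\le k^C\Delta$. By Lemma \ref{root}, $|\tilde\theta_i-\theta_i^\circ|\le k^C\Delta$.

Near $\theta_i^\circ$ the second derivatives of $M_i$ are bounded by $k^C$. Therefore $\hat M_{i0}'(\tilde\theta_i)=M_i'(\theta_i^\circ)+O(k^C\Delta)$, and this matrix has a bounded inverse. By (\ref{bias}) and Taylor's formula,
\[
E_0\hat M_{ij}(\tilde\theta_i)=M_i'(\theta_i^\circ)(\tilde\theta_i-\theta_i^\circ)+O\big(k^C(\Delta^2+h_1^\beta)\big).
\]
Inserting this in (\ref{onestep}) gives $|E_0\hat\theta_{ij}-\theta_i^\circ|\le k^C(\Delta^2+h_1^\beta)$. As $\zeta$ is bounded, (\ref{retain}) bounds the conditional variance of $\hat\theta_{ij}$ by $Ck^2/N_{i1}$, and Lemma \ref{weights} gives $|\hat\theta_{ij}|\le Ck$. Finally, $(1,Y_i)$ is $(1,\eps_i')$ times a bounded $\mathcal F_0$-measurable matrix. Applying this matrix to $\hat\theta_{ij}-\theta_i^\circ$ defines $\eta_{ij}$. \hfill$\Box$

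\begin{lemma}\label{exp}
There are random functions $\Gamma_\nu$, $\nu\in\N_r$, with $\sup_t|\Gamma_\nu(t)|=o_P(\sqrt n\rho^{|\nu|})$ and the following property. If $\varphi_y=\Phi_y$, or $\varphi_y=\LL_{\nu'}\Phi_y$ with $\nu'\in\N_r$, then uniformly in $t$ and $y$
\[
\frac1{\sqrt n}\sum_{i\in\I}\big(T_i[\varphi_y]-\varphi_y(\eps_i')\big)I\{X_i\le t\}=\sum_{\nu\in\N_r}\Gamma_\nu(t)\,E[\LL_\nu\varphi_y(\eps_1')]+o_P(1).
\]
\end{lemma}

\noindent{\bf Proof.}
We work on the event of Lemma \ref{est} and take a tame $\varphi$.

\emph{Recentering.} For a polynomial $P$ of degree at most $m$, consider its polar form
\[
\sum_{l=0}^m\frac{P^{(l)}(x)}{l!}\,\sigma_l(x_1-x,\dots,x_m-x).
\]
It does not depend on $x$: the derivative of $\sigma_l$ with respect to $x$ is $-l\sigma_{l-1}$, so the derivative of the sum telescopes. Let $P_i$ be the Taylor polynomial of $\varphi$ of degree $m$ at $\tilde\eps_i$. Then (\ref{T}) is its polar form with $x=\tilde\eps_i$ and $x_j=\hat\eps_{ij}$. Taking $x=\eps_i'$ instead gives
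\begin{equation}\label{recenter}
T_i[\varphi]=P_i(\eps_i')+\sum_{\nu=(l,b)\in\N_m}c_{i\nu}Z_{i\nu},\qquad Z_{i\nu}=(\eps_i')^bP_i^{(l)}(\eps_i').
\end{equation}
Here $c_{i\nu}$ is the coefficient of $e^b$ in $\sigma_l((1,e)\eta_{i1},\dots,(1,e)\eta_{im})/l!$. It does not depend on $\varphi$.

If $|\eps_i'|$ exceeds a suitable power of $k$, then $\varphi$ is constant on an open interval containing $\eps_i'$ and $\tilde\eps_i$. Taylor's formula therefore gives
\begin{equation}\label{taylor}
|P_i^{(l)}(\eps_i')-\varphi^{(l)}(\eps_i')|\le k^C\Delta^{m+1-l}I\{|\eps_i'|\le k^C\},\qquad0\le l\le m .
\end{equation}
Hence $|Z_{i\nu}|\le k^C$, and $e_{i\nu}=E_0Z_{i\nu}-E[\LL_\nu\varphi(\eps_1')]$ satisfies $|e_{i\nu}|\le k^C\Delta^{m+1-l}$.

\emph{The coefficients.} Each $c_{i\nu}$ is a fixed linear combination of products of $l$ coordinates of vectors $\eta_{ij}$ with distinct $j$. These factors are independent given $\mathcal F_0$. If independent factors have means bounded by $\delta$ and variances bounded by $v$, their product has variance at most $lv(\delta^2+v)^{l-1}$. Thus
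\[
|E_0c_{i\nu}|\le C\delta^l,\qquad\operatorname{Var}_0(c_{i\nu})\le k^CN_{i1}^{-1}2^{-k(l-1)},\qquad E_0c_{i\nu}^2\le k^C2^{-k}.
\]
Coefficients from different cubes of side $h_1$ are conditionally independent, and the cube of $i$ contains only $N_{i1}$ points. For $\mathcal F_0$-measurable $\mathcal A\subset\I$ and $\gamma_i$, it follows that
\begin{equation}\label{coef}
E_0\Big(\sum_{i\in\mathcal A}\gamma_ic_{i\nu}\Big)^2\le k^C|\mathcal A|\,\max_i\gamma_i^2\,\big(n\delta^{2l}+2^{-k(l-1)}\big).
\end{equation}
Define $\Gamma_\nu(t)=n^{-1/2}\sum_{i\in\I}c_{i\nu}I\{X_i\le t\}$. By Lemma \ref{RM}, its supremum is $O_P(k^C(\sqrt n\delta^l+1))$. For $l\le r$ this is $o_P(\sqrt n\rho^l)$, because $\delta/\rho\le n^{-c}$ and $\sqrt n\rho^r\ge n^c$.

\emph{The remainder.} Let $R_i[\varphi]=T_i[\varphi]-\varphi(\eps_i')-\sum_{\nu\in\N_r}c_{i\nu}E[\LL_\nu\varphi(\eps_1')]$. By (\ref{recenter}),
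\begin{align*}
R_i[\varphi]={}&\big(P_i(\eps_i')-\varphi(\eps_i')\big)+\sum_{\nu\in\N_m}c_{i\nu}(Z_{i\nu}-E_0Z_{i\nu})\\
&+\sum_{\nu\in\N_m}c_{i\nu}e_{i\nu}+\sum_{\nu\in\N_m\setminus\N_r}c_{i\nu}E[\LL_\nu\varphi(\eps_1')].
\end{align*}
We sum each of the four terms over $i\in\mathcal A$ and bound the conditional second moment.
\begin{itemize}
\item For the first term, (\ref{taylor}) gives $k^C|\mathcal A|\,n\Delta^{2m+2}$.
\item The second terms are independent and centered given $\mathcal F_0$ and the responses in $\J_1,\dots,\J_m$. This gives $k^C|\mathcal A|2^{-k}$.
\item For the third term, (\ref{coef}) and $\delta\le\Delta$ give $k^C|\mathcal A|(n\Delta^{2m+2}+\Delta^2)$.
\item In the fourth term $l\ge r+1\ge2$, so (\ref{coef}) gives $k^C|\mathcal A|(n\delta^{2r+2}+2^{-k})$.
\end{itemize}
All four bounds are at most $k^C2^{-k}|\mathcal A|$. By Lemma \ref{RM},
\[
E_0\sup_t\Big|n^{-1/2}\sum_{i\in\I}R_i[\varphi]I\{X_i\le t\}\Big|\le k^C2^{-k/2}.
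\]
Since $\partial_yR_i[\varphi_y]=R_i[\partial_y\varphi_y]$ for $|y|<k$, inequality (\ref{sob}) makes this bound uniform in $y$. \hfill$\Box$

\begin{lemma}\label{proj}
Let $z(t,y)=z^0(t,y)+\sum_{\nu\in\N_r}c_\nu(t)B_\nu(y)$ be random functions, depending on $n$, with $\sup|z^0|=O_P(1)$ and $\sup_t|c(t)|=o_P(1)$. Then $\sup_{t,y}|\hat\Pi z-\Pi z^0|=o_P(1)$.
\end{lemma}

\noindent{\bf Proof.}
All remainders below are in supremum norm and uniform in $t$.

\emph{The smoothed space.} Let $V_{r,n}$ be the span of the $D_\nu$, $\nu\in\N_r$. Integration by parts gives
\[
D_{(l,b)}=\sum_{b'=0}^b\binom b{b'}u_n^{b-b'}v_n^{b'-l}A_nz_{(l,b')}.
\]
Thus $V_{r,n}\subset A_nV_r$, so that $\dim V_{r,n}\le\dim V_r$. By (\ref{An}), $D_\nu\to z_\nu$ uniformly. Choose indices for which the $z_\nu$ form a basis of $V_r$. For large $n$ the corresponding $D_\nu$ form a basis of $V_{r,n}$, and their Gram matrices converge to an invertible limit. Let $\mathsf P_n$ be the orthogonal projection onto $V_{r,n}$. It follows that $\|v\|_\infty\le C\|v\|$ on $V_{r,n}$, that $\mathsf P_nz^0$ has coefficients $O_P(1)$ in this basis, and that
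\begin{equation}\label{Pn}
z^0-\mathsf P_nz^0=\Pi z^0+o_P(1).
\end{equation}

\emph{The estimated directions.} By (\ref{sob}) and a variance bound, the average of $\LL_\nu\Phi_y(\eps_i')$ over $\I$ is $D_\nu(y)+O_P(k^Cn^{-1/2})$. Lemma \ref{exp} at $t=\mathbf 1$ therefore yields
\[
\hat B_\nu(y)=B_\nu(y)+\sum_{\nu'\in\N_r}\gamma_{\nu'}\sqrt n\rho^{|\nu|+|\nu'|}E[\LL_{\nu'}\LL_\nu\Phi_y(\eps_1')]+o_P(1),
\]
with scalars $\gamma_{\nu'}=o_P(1)$. By Leibniz' rule,
\[
\LL_{(l',b')}\LL_{(l,b)}=\sum_{j=0}^{\min(b,l')}\binom{l'}j\frac{b!}{(b-j)!}\,\LL_{(l+l'-j,\,b+b'-j)} .
\]
The sum over $\nu'$ is thus a combination of functions $B_{\nu''}$ with $1\le|\nu''|\le|\nu|+|\nu'|$, and its coefficients are $o_P(1)$. If $|\nu''|>r$, then $\|B_{\nu''}\|_\infty\le k^C\sqrt n\rho^{r+1}\to0$. For the vectors $B$ and $\hat B$ indexed by $\N_r$ we conclude that
\begin{equation}\label{Bhat}
\hat B=\mathsf M_nB+o_P(1),
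\end{equation}
where the random matrix $\mathsf M_n$ does not depend on $y$ and tends to the identity in probability.

\emph{The minimization.} Since $\sqrt n\rho^r\to\infty$, we can write $\mathsf P_nz^0=c_1^tB$ with $c_1=o_P(1)$. The vector $c^*=(\mathsf M_n^t)^{-1}(c+c_1)$ satisfies $\sup_t|c^*|\le1$ with probability tending to one. By (\ref{Bhat}),
\[
z-(c^*)^t\hat B=z^0-\mathsf P_nz^0+o_P(1).
\]
On the other hand, $|\hat c|\le1$ and (\ref{Bhat}) show that $\hat\Pi z=z^0-v+o_P(1)$ for some $v\in V_{r,n}$. Minimality of $\hat c$ gives $\|z^0-v\|\le\|z^0-\mathsf P_nz^0\|+o_P(1)$. By Pythagoras' theorem,
\[
\|v-\mathsf P_nz^0\|^2=\|z^0-v\|^2-\|z^0-\mathsf P_nz^0\|^2=o_P(1).
\]
The two norms are uniformly equivalent on $V_{r,n}$, so $v=\mathsf P_nz^0+o_P(1)$. Together with (\ref{Pn}) this proves the lemma. \hfill$\Box$

\section*{References}
\begin{description}
\item[P.\,M.\ Aronow and P.\ Lopatto] (2026). \emph{Nearly-minimax variance estimation under rough random design.} arXiv:2607.13170.
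\item[M.\ Birke, N.\ Neumeyer and S.\ Volgushev] (2017). \emph{The independence process in conditional quantile location-scale models and an application to testing for monotonicity.} Statist.\ Sinica 27, 1815--1839. Numbering as in arXiv:1609.07696.
\item[J.\ Chown] (2016). \emph{Efficient estimation of the error distribution function in heteroskedastic nonparametric regression with missing data.} arXiv:1610.08768.
\item[J.\,H.\,J.\ Einmahl and I.\ Van Keilegom] (2008). \emph{Specification tests in nonparametric regression.} J.\ Econometrics 143, 88--102.
\item[E.\,V.\ Khmaladze and H.\,L.\ Koul] (2009). \emph{Goodness-of-fit problem for errors in nonparametric regression: distribution free approach.} Ann.\ Statist.\ 37, 3165--3185.
\item[R.\ Koenker and G.\ Bassett] (1978). \emph{Regression quantiles.} Econometrica 46, 33--50.
\item[L.\ Mackey, V.\ Syrgkanis and I.\ Zadik] (2018). \emph{Orthogonal machine learning: power and limitations.} Proc.\ 35th International Conference on Machine Learning.
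\item[A.\ McClean, S.\ Balakrishnan, E.\,H.\ Kennedy and L.\ Wasserman] (2024). \emph{Double cross-fit doubly robust estimators: beyond series regression.} arXiv:2403.15175.
\item[N.\ Neumeyer, H.\ Noh and I.\ Van Keilegom] (2016). \emph{Heteroscedastic semiparametric transformation models: estimation and testing for validity.} Statist.\ Sinica 26, 925--954.
\item[N.\ Neumeyer and I.\ Van Keilegom] (2010). \emph{Estimating the error distribution in nonparametric multiple regression with applications to model testing.} J.\ Multivariate Anal.\ 101, 1067--1078.
\item[W.\,K.\ Newey and J.\,M.\ Robins] (2018). \emph{Cross-fitting and fast remainder rates for semiparametric estimation.} arXiv:1801.09138.
\item[Y.\ Ritov and P.\,J.\ Bickel] (1990). \emph{Achieving information bounds in non and semiparametric models.} Ann.\ Statist.\ 18, 925--938.
\item[J.\ Robins, L.\ Li, E.\ Tchetgen Tchetgen and A.\ van der Vaart] (2008). \emph{Higher order influence functions and minimax estimation of nonlinear functionals.} IMS Collections 2, 335--421.
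\item[H.\ Triebel] (1983). \emph{Theory of Function Spaces.} Birkh\"auser, Basel.
\item[A.\,W.\ van der Vaart and J.\,A.\ Wellner] (1996). \emph{Weak Convergence and Empirical Processes.} Springer, New York.
\item[L.\ Wang, L.\,D.\ Brown, T.\,T.\ Cai and M.\ Levine] (2008). \emph{Effect of mean on variance function estimation in nonparametric regression.} Ann.\ Statist.\ 36, 646--664.
\item[R.\,P.\ Waterman and B.\,G.\ Lindsay] (1996). \emph{Projected score methods for approximating conditional scores.} Biometrika 83, 1--13.
\end{description}

\end{document}
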